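# Sharp relative errors for the bootstrap of the serial correlation coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an AR(1) process, Field and Robinson (2013) gave the bound $O_P((1+x^4)/n)$ for the relative error of bootstrap tail probabilities of the serial correlation coefficient, at scaled deviations $x=O(n^{1/4})$. We find the exact order and the leading term of this error. The order is $(1+x)^3/n$ for skewed innovations. It is smaller when the skewness vanishes, and it is $(1+x)^3/n^{3/2}$ for normal innovations. We also give a necessary and sufficient condition for relative consistency in each zone $x\le cn^\alpha$, $0<\alpha<1/2$. When the autoregressive parameter is nonzero, no smoothness of the innovation law is needed.

## 1. Setting and previous results

Let $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ be i.i.d. with law $F$, mean 0, variance 1 and $E\varepsilon^6<\infty$. Fix $|\rho|<1$ and put
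$$X_1=\frac{\varepsilon_1}{\sqrt{1-\rho^2}},\qquad X_i=\rho X_{i-1}+\varepsilon_i .$$
The serial correlation coefficient is $R=N/D$, where
$$N=\sum_{i=2}^nX_iX_{i-1},\qquad D=\tfrac12X_1^2+\sum_{i=2}^{n-1}X_i^2+\tfrac12X_n^2 .$$
We read $\{R>u\}$ as $\{N>uD\}$.

As in [3], the bootstrap replaces $F$ by the empirical law $\hat F$ of the centred and standardized residuals $X_i-\rho X_{i-1}$, $2\le i\le n$. Let $\kappa_k$ and $\hat\kappa_k$ be the cumulants of $F$ and $\hat F$. For $\delta\ge0$ write
$$p=P(R>\rho+\delta),\quad p^*=P^*(R^*>\rho+\delta),\quad x=\sqrt n\,\delta,\quad h=\frac{1+x}{\sqrt n}.$$

**Standing assumption.** If $\rho=0$, then $\limsup_{|t|\to\infty}|Ee^{it\varepsilon}|<1$. If $\rho\ne0$, $F$ may be discrete or lattice.

Daniels [2] gave a saddlepoint approximation for normal innovations. Bose [1] proved that the bootstrap of the least squares estimator has absolute error $o(n^{-1/2})$.

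To my knowledge, the best previous bound on the bootstrap's relative error is Theorem 2 of Field and Robinson [3]. For $F$ with a density and eight moments, it states the bound
$$O_P\big((1+x^4)/n\big),\qquad x=O(n^{1/4}).\tag{1}$$
The probabilities there are conditioned on an event $\mathcal E$, on which the odd-numbered observations have empirical eighth moment bounded above and empirical second moment bounded below. The conditioning is removed for bounded innovations.

More recent work concerns the normal approximation. For the least squares estimator with bounded innovations, Fan and Shao [4] bound the logarithm of the tail ratio by $O((x^3+(1+x)\log n)/\sqrt n)$. Jirak [5] obtains relative error $O((1+x^3)/\sqrt n)$ for sums and studentized sums under weak dependence. For independent data, bootstrap relative errors were studied in [6, 7, 8]; the threshold $n^{1/3}$ for the sample mean goes back to Hall [6].

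## 2. New results

Let $r$ be the least $k\ge3$ with $\kappa_k\ne0$. For normal $F$ put $r=\infty$ and omit all terms containing $r$. "Uniformly" means that the supremum of the error divided by the stated bound is $O_P(1)$.

**Theorem 1 (expansion).** Suppose $Ee^{a|\varepsilon|^\gamma}<\infty$ for some $a>0$ and $0<\gamma\le2$. Put $e_n=h^3+\sqrt n\,h^r$. There is $c>0$ such that, uniformly in $0\le x\le cn^{\gamma/(8-2\gamma)}$,
$$\log\frac{p^*}{p}=n\sum_{k\in\{3,r\}}\frac{(\hat\kappa_k^2-\kappa_k^2)\,\delta^k}{k!\,(1-\rho^k)}+O_P\Big(e_n\Big(h+\frac1{1+x}\Big)\Big).\tag{2}$$
In particular, $\log(p^*/p)=O_P(e_n)$.

The sum has a single term when $r=3$. For sub-Gaussian innovations, including bounded ones, the range is $0\le\delta\le c$, and we obtain the following.

| Innovations | Order of $\log(p^*/p)$ | $p^*/p\to1$ for |
|---|---|---|
| $\kappa_3\ne0$ | $(1+x)^3/n$ | $x=o(n^{1/3})$ |
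| $\kappa_3=0$, $\kappa_4\ne0$ | $(1+x)^4/n^{3/2}$ | $x=o(n^{3/8})$ |
| normal | $(1+x)^3/n^{3/2}$ | $x=o(n^{1/2})$ |

These orders are attained. Let $\mathrm{He}_k$ denote the monic Hermite polynomials.

**Corollary (limit laws).** In the range of Theorem 1, let $\delta\to0$ and $x\to\infty$. If $r<\infty$ and $\sqrt n\,\delta^{r-3}\to\infty$, then
$$\frac{\log(p^*/p)}{\sqrt n\,\delta^r}\Rightarrow\frac{2\kappa_r}{r!\,(1-\rho^r)}\,\mathcal N(0,\varsigma^2),\qquad \varsigma^2=\operatorname{Var}\big(\mathrm{He}_r(\varepsilon)-\tfrac r2\kappa_r\varepsilon^2\big).$$
If $F$ is normal, then $\delta^{-3}\log(p^*/p)\Rightarrow\chi_1^2/(1-\rho^3)$.

The next result is a bootstrap analogue of Linnik's zones of normal attraction [9].

**Theorem 2 (exact zones).** Let $F$ have infinite support, and let $0<\alpha<1/2$. The following are equivalent.

(a) For some $c>0$, $\sup_{0\le x\le cn^\alpha}|p^*/p-1|\to0$ in probability.

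(b) $E\exp(a|\varepsilon|^{8\alpha/(1+2\alpha)})<\infty$ for some $a>0$, and $\kappa_k=0$ for all $3\le k\le1/(1-2\alpha)$.

Thus moment assumptions alone cannot give an unconditional result in any such zone. They do give a conditional one.

**Theorem 3 (six moments).** Let $1\le M=M_n\le n^\beta$ for some $\beta<1/4$, and suppose $nP(|\varepsilon|>M)\to0$. Put $\mathcal T=\{\max_{i\le n}|\varepsilon_i|\le M\}$, so that $P(\mathcal T)\to1$. There is $c>0$ such that, uniformly in $0\le\delta\le cM^{-2}$,
$$\log\frac{p^*}{P(R>\rho+\delta\mid\mathcal T)}=O_P\Big(\frac{(1+x)^3}{n}\Big).$$

With eight moments one can take $M=o(n^{1/8})$, which covers the whole range of (1) with a smaller error. With twelve moments the range reaches $x=cn^{1/3}$. The event $\mathcal T$ differs from $\mathcal E$. Section 8 shows that a change is needed: with $\mathcal E$ and moment assumptions only, (1) can fail.

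The proofs compare two tilted laws directly. A cluster expansion controls the cumulant generating function as a function of the moments of $F$. The presence of interactions at every lag replaces Cramér's condition when $\rho\neq0$. A cancellation at the saddlepoint then gives the leading term.

## 3. Reduction to a deterministic comparison

### The quadratic form

Put $v=1/(1-\rho^2)$ and $\theta=(1+|\rho|)/2$. Then $\{R>\rho+\delta\}=\{S>0\}$, where
$$S=Q-\delta D,\qquad Q=N-\rho D=\sum_{i=2}^nX_{i-1}\varepsilon_i+\frac\rho2(X_1^2-X_n^2).$$
Let $Q_{ij},D_{ij},S_{ij}$ be the coefficients of the monomial $\varepsilon_i\varepsilon_j$. Put $\sigma_1=\sqrt v$ and $\sigma_i=1$ for $i>1$. For $i<j$, with $0^0=1$,
$$Q_{ij}=\sigma_i\rho^{j-i-1}(1-\rho^{2(n-j+1)}),\qquad D_{ij}=2\sigma_i\rho^{j-i}D_{jj}.$$
For $j\ge2$,
$$Q_{jj}=-\tfrac12\rho^{2(n-j)+1},\qquad D_{jj}=\sum_{k=0}^{n-j-1}\rho^{2k}+\tfrac12\rho^{2(n-j)}.$$
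Also $Q_{11}$ and $D_{11}$ are bounded. Hence all coefficients are $O(\theta^{|i-j|})$, and
$$\sum_{i<j}\big(|Q_{ij}-\rho^{j-i-1}|+|D_{ij}-2v\rho^{j-i}|\big)+\sum_i\big(|Q_{ii}|+|D_{ii}-v|\big)=O(1).\tag{3}$$
In particular, $\sum_{i<j}Q_{ij}^k=n/(1-\rho^k)+O(1)$ for fixed $k$.

### The two laws

We treat two cases together.

* **Case I (Theorem 1).** Put $M=n^{1/(4-\gamma)}$, $b=M^{\gamma-2}$ and $q=r+1$. For normal $F$ take $\gamma=2$ and $q=4$. Note that $nb^2=M^\gamma$.
* **Case II (Theorem 3).** Put $b=M^{-2}$ and $q=3$.

In both cases the required range is $\delta\le cb$, and $n^{\eta-1/2}\le b\le1$ for some $\eta>0$. There are also $a_0>0$ and an $F$-integrable function $g$, independent of $n$, with
$$(1+y^{2q})e^{a_0by^2}\le g(y)\qquad(|y|\le M).$$
Indeed, $by^2\le|y|^\gamma$ in Case I, and $by^2\le1$ in Case II.

Let $F_M$ be $F$ conditioned on $[-M,M]$. Let $G_0$ be $F_M$ rescaled to have second moment 1, and let $G_1=\hat F$. Put $p_j=P_{G_j}(S>0)$. Then $p_1=p^*$, and by scale invariance $p_0=P(S>0\mid\mathcal T)$.

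Write $m_d(G)$ for the moments of $G$, and $\tilde m_d=m_d/\sqrt{d!}$. The symbol $\Delta$ denotes the value at $G_1$ minus the value at $G_0$.

Consider laws $G$ on $[-n,n]$ satisfying
$$m_2=1,\qquad|m_1|\le n^{-3/4},\qquad\int(1+y^{2q})e^{a_1by^2}dG\le B.\tag{4}$$
Since $|y|^j\le\sqrt{j!}\,(a_1b)^{-j/2}e^{a_1by^2/2}$, the integral bound implies
$$\int|y|^d\,dG\le C^d\sqrt{d!}\;b^{-(d-2q)_+/2}\qquad(d\ge1).\tag{5}$$

For independent $Y_i\sim G$, put $W=(Y_1-Y_2)(Y_3-Y_4)$ and $V_G(\tau)=E(1-\cos\tau W)$. For large $n$, (4) gives $EW^2\ge3$ and $EW^4\le C$. So there is $\tau_0=\tau_0(B)>0$ with $V_G(\tau)\ge\tau^2$ for $|\tau|\le\tau_0$.

Let $\mathcal G$ be the class of laws on $[-n,n]$ that satisfy (4) and, if $\rho=0$, also satisfy $V_G(\tau)\ge v_0$ for $\tau_0\le|\tau|\le n^2$.

**Lemma 1.** The positive constants $a_1,B,v_0,C$ can be fixed so that $G_0,G_1\in\mathcal G$ with probability tending to 1, and
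$$|\Delta\tilde m_d|\le A_n\,n^{-1/2}C^d\,b^{-(d-q)_+/2}\quad\text{for all }d\ge1,\qquad A_n=O_P(1).\tag{6}$$

*Proof.* Work on $\mathcal T$, and let $F_n$ be the empirical law of $\varepsilon_2,\dots,\varepsilon_n$. The laws $G_0,G_1$ are the images of $F_M,F_n$ under maps $y\mapsto(y-u)/\sigma$ with $|u|+|\sigma-1|=O_P(n^{-1/2})$. For $G_0$ this follows from Hölder's inequality, which also gives $m_1(G_0)=o(n^{-5/6})$.

Put $\bar y=2(1+|y|)$ and $a_1=a_0/8$. With probability tending to 1, both maps are bounded in modulus by $\bar y$. Moreover $(1+\bar y^{2q})e^{a_1b\bar y^2}\le Cg(y)$ on $[-M,M]$. The law of large numbers for $g$ now gives (4) with a fixed $B$. It also gives (5) for $\bar y$ under both $F_M$ and $F_n$. The support condition holds because $M\le\sqrt n$.

The affine maps change $y^d$ by at most $Cd(|u|+|\sigma-1|)\bar y^d$. By (5), their contribution satisfies (6). Next, (5) at order $2d$ gives
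$$E\big[\,|m_d(F_n)-m_d(F_M)|\ \big|\ \mathcal T\big]\le\Big(\frac{m_{2d}(F_M)}{n-1}\Big)^{1/2}\le n^{-1/2}C^d\sqrt{d!}\,b^{-(d-q)_+/2}.$$
Divide by the right side, sum over $d$ with weights $2^{-d}$, and apply Markov's inequality. This proves (6).

Finally let $\rho=0$, and let $\varphi$ be the characteristic function of $F$. By the standing assumption, $V_F(\tau)=1-E|\varphi(\tau(\varepsilon_1-\varepsilon_2))|^2$ is bounded away from zero on $|\tau|\ge\tau_0/2$. Clearly $V_{F_M}\to V_F$ uniformly.

The statistic $V_{F_n}(\tau)$ has bias $O(1/n)$, and it changes by $O(1/n)$ when one observation changes. Its Lipschitz constant in $\tau$ is $O_P(1)$. The bounded differences inequality on a grid of mesh $1/n$ gives $\sup_{|\tau|\le2n^2}|V_{F_n}-V_F|\to0$ in probability. The affine maps only replace $\tau$ by $\tau/\sigma^2$. ∎

It therefore suffices to prove deterministic bounds, for large $n$, when $G_0,G_1\in\mathcal G$ and $A_n\le A$ for an arbitrary fixed $A$.

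**Constants.** The constants $C,c,c',c_i$ and those in $O(\cdot)$ do not depend on $A$. Those in $\lesssim$, $\gtrsim$ and $O_A(\cdot)$ may. None depends on $n$ or $\delta$.

## 4. The cumulant generating function

For a complex sequence $m$ with $m_0=1$, define a linear functional on polynomials by $E_m\prod\varepsilon_i^{d_i}=\prod m_{d_i}$. For complex coefficients $(a_{ij})$ put
$$Z=\sum_{k\ge0}\frac1{k!}E_m\Big(\sum_{i\le j}a_{ij}\varepsilon_i\varepsilon_j\Big)^k .$$
The next proof uses the polymer method of Kotecký and Preiss [10], in Dobrushin's inductive form [11].

**Lemma 2.** There is $c_1>0$ with the following property. If $|\tilde m_d|\le1$ for all $d$, then on the polydisc $|a_{ij}|<c_1\theta^{|i-j|}$ the series converges and has a holomorphic logarithm with $|\log Z|\le n$. Moreover $|\partial\log Z/\partial a_{ii}|\le C$ where $|a_{ii}|\le c_1/2$.

*Proof.* Expand $Z$ over multigraphs on $\{1,\dots,n\}$, with loops allowed. A graph with edge multiplicities $\nu_e$ and degrees $d_i$ has weight $\prod_e(a_e^{\nu_e}/\nu_e!)\prod_im_{d_i}$.

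Choose $u_{ij}=c'\theta^{|i-j|/2}$ with $2u_{ii}+\sum_{j\ne i}u_{ij}\le1$. The multinomial theorem gives
$$d_i!\le(\nu_{ii}!\,u_{ii}^{-\nu_{ii}})^2\prod_{j\ne i}\nu_{ij}!\,u_{ij}^{-\nu_{ij}}.$$
So the weight has modulus at most $\prod_ey_e^{\nu_e}$, where $y_{ij}=(c_1/c')\theta^{|i-j|/2}$. For small $c_1$ this proves absolute convergence.

Take a connected graph with $k\ge1$ edges that contains $i$. Doubling its edges gives an Euler circuit of length $2k$ from $i$, and this circuit determines the graph. The total absolute weight of such graphs is therefore at most $(\max_l\sum_jy_{lj}^{1/2})^{2k}$. For small $c_1$ this is at most $8^{-k}$.

Let $Z_U$ be the sum over graphs on a vertex set $U$. Separating the component $\Gamma$ of a vertex $i\in U$ gives
$$Z_U=Z_{U\setminus i}+\sum_{\Gamma\ni i}\operatorname{weight}(\Gamma)\,Z_{U\setminus\Gamma}.$$
A component with $k$ edges has at most $k$ vertices besides $i$. Induction on $|U|$ now yields $Z_U\ne0$ and
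$$|Z_U/Z_{U\setminus i}-1|\le\sum_{k\ge1}8^{-k}2^k=\tfrac13 .$$
Removing the vertices one at a time gives $|\log Z|\le n$. Since $Z_{U\setminus i}$ does not depend on $a_{ii}$, Cauchy's estimate for $\log(Z_U/Z_{U\setminus i})$ gives the derivative bound. ∎

Let $Q^\circ=\sum_{i<j}Q_{ij}\varepsilon_i\varepsilon_j$ and $S^\circ=Q^\circ-\delta D$. As formal power series in $(z,\delta)$, write
$$K^\circ=\log E_me^{zS^\circ}=\sum_{k\ge1}P_k,\qquad K=\log E_me^{zS}=\sum_{k\ge1}(P_k+P_k^\partial),$$
where $P_k$ and $P_k^\partial$ are homogeneous of degree $k$ in $(z,\delta)$.

Each of them is a combination of at most $4^k$ monomials $\prod\tilde m_{d_i}$, with $\sum d_i$ even and at most $2k$. In terms of joint cumulants of $j$ copies of $Q^\circ$ and $l$ copies of $D$,
$$P_k=\sum_{j+2l=k}\frac{z^j(-z\delta)^l}{j!\,l!}\operatorname{cum}(Q^\circ[j],D[l]).\tag{7}$$
As $Q^\circ$ has degree one in each variable, **$P_k$ involves only $m_1,\dots,m_k$**.

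By Lemma 2 and (3), we have $|K^\circ|\le n$ and $|K-K^\circ|\le C$ on a fixed polydisc in $(z,\delta)$, whenever all $|\tilde m_d|\le1$. Apply Cauchy's estimates, first in $(z,\delta)$ and then in the $\tilde m_d$. For $|z|,|\delta|\le H$ this shows that
$$\text{the monomial coefficients of $P_k$ and $P_k^\partial$ are bounded by }n(CH)^k\text{ and }(CH)^k.\tag{8}$$

For $G\in\mathcal G$, (5) and (8) give
$$|P_k|+n|P_k^\partial|\le n(CH)^kb^{-(k-q)_+}.\tag{9}$$

To bound differences, change one factor $\tilde m_d$ of a monomial at a time. By (5) and (6), the resulting power of $b^{-1/2}$ is at most $(d-q)_++(2k-d-2q)_+$. This is at most $2(k-q)_+$ when $d\le k$, and at most $(2k-q)_+$ always. Hence
$$|\Delta P_k|\lesssim\sqrt n\,(CH)^kb^{-(k-q)_+},\qquad|\Delta P_k^\partial|\lesssim n^{-1/2}(CH)^kb^{-(k-q/2)_+}.\tag{10}$$

The lowest terms are explicit. First, $\Delta P_1^\partial=0$, because $P_1^\partial=zm_2\sum Q_{ii}$. Second, $P_1+P_2$ is even in $m_1$, so for $G\in\mathcal G$ and $H\le1$,
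$$P_1+P_2=\frac{z^2}2\sum_{i<j}Q_{ij}^2-z\delta\sum_iD_{ii}+O(nHm_1^2).$$

From now on $n^{-1/2}\le H\le c_2b$. Here $c_2$ is small enough that all the geometric series used below converge, also with $2H$ in place of $H$. Then $e^{K}=E_Ge^{zS}$, since the two sides have the same Taylor series. Summing the bounds above gives
$$K=nv(z^2/2-z\delta)+O(nH^3),\qquad|\Delta K|\lesssim\sqrt n\,H^3.\tag{11}$$
For the second estimate, the boundary terms contribute $O_A(n^{-1/2}H^2b^{-1/2})$ if $q=3$ and $O_A(n^{-1/2}H^2)$ if $q\ge4$.

Primes on $K$ denote $z$-derivatives. Cauchy's estimates give, after decreasing $c_2$,
$$K'=nv(z-\delta)+O(nH^2),\quad|K''-nv|\le\frac{nv}2,\quad K'''=O(n),\quad|\Delta K'|\lesssim\sqrt n.\tag{12}$$

## 5. High frequencies

Put $t_0=c_2b/2$ and $\psi(t)=E_Ge^{(s+it)S}/E_Ge^{sS}$. The next argument conditions on all but some widely separated variables, in the spirit of Götze and Hipp [12]. We choose the lag between the remaining variables according to the frequency.

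**Lemma 3.** There is $c_3>0$ such that, for large $n$, all $G\in\mathcal G$ and $0\le s,\delta\le c_3b$,
$$|\psi(t)|\le n^{-6}\qquad(t_0\le|t|\le n^2).$$

*Proof.* **Choice of lag.** For $2\le i<j$ and small $c_3$, the coefficient $S_{ij}$ equals $\rho^{j-i-1}$ times a number in $[1/(2v),2]$. If $\rho\ne0$, let $k\ge1$ be least with $2|t||\rho|^{k-1}\le\tau_0$. If $\rho=0$, let $k=1$; then $S_{i,i+1}=1$.

In both cases $k\le C\log n$, and for $i\ge2$ the number $\tau=tS_{i,i+k}$ satisfies
$$|\tau|\ge c'b,\qquad V_G(\tau)\ge c'\min(1,\tau^2).$$
By the fourth moment bound, restricting the expectation defining $V_G$ to $\max|Y_j|\le T$ loses at most $CT^{-2}\min(1,\tau^2)$. So for a large fixed $T$,
$$E\big[1-\cos\tau W;\ \max|Y_j|\le T\big]\ge c'b^2.\tag{13}$$

**Decoupling.** Take $\ell=\lceil C\log n\rceil$ with $\ell>k$ and $\theta^\ell\le n^{-13}$. Consider the pairs of indices $\{2l\ell,2l\ell+k\}$ for $1\le l\le J=\lfloor n/(2\ell)\rfloor-1$.

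Form $\tilde S$ by deleting from $S$ all terms that link different pairs. Since $G$ is supported in $[-n,n]$, we have $|S-\tilde S|\le Cn^{-10}$. Replacing $S$ by $\tilde S$ therefore changes $\psi(t)$ by $O(n^{-8})$.

Let $\tilde P$ be the law proportional to $e^{s\tilde S}G^{\otimes n}$. Given the unpaired variables, the pairs are independent under $\tilde P$. With respect to $G\otimes G$, the pair $\{i,j\}$ has density proportional to $e^{s\pi}$, where
$$\pi(y,y')=S_{ii}y^2+S_{jj}y'^2+S_{ij}yy'+\lambda_iy+\lambda_jy'.$$
The $\lambda_i$ are linear forms in the unpaired variables.

**Many pairs have a large density.** Put $\Sigma=\sum\varepsilon_i^2$. The geometric decay of the coefficients gives $|\tilde S|\le C\Sigma$ and $\sum\lambda_i^2\le C\Sigma$.

Jensen's inequality gives $E_Ge^{s\tilde S}\ge e^{-Csn}$, and (4) gives $E_Ge^{a_1b\Sigma}\le(1+a_1bB)^n$. For small $c_3$ and large $C_1$, Markov's inequality then yields $\tilde P(\Sigma>C_1n)\le e^{-bn}$.

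So, with $\tilde P$-probability at least $1-e^{-bn}$, at least $J/2$ pairs satisfy $\lambda_i^2+\lambda_j^2\le C\ell$. For these pairs $|\pi|\le C(y^2+y'^2+\ell)$. By (4), their normalizing constants are at most $B^2e^{Cs\ell}$. If $c_3$ is small, their densities on $[-T,T]^2$ are thus at least $c'e^{-2Cs\ell}\ge c'n^{-\eta}$.

**Contraction.** For such a pair, let $\chi$ be the conditional expectation of $e^{it\pi}$, and let $\omega=\arg\chi$. Then
$$1-|\chi|\ge c'n^{-\eta}\int_{[-T,T]^2}\big(1-\cos(t\pi-\omega)\big)\,dG\,dG.$$
The alternating sum of $t\pi-\omega$ over the four points of $\{Y_1,Y_2\}\times\{Y_3,Y_4\}$ is $\tau W$. Also $1-\cos\sum_1^4u_j\le4\sum_1^4(1-\cos u_j)$. Hence (13) gives $1-|\chi|\ge c'n^{-\eta}b^2$, and
$$|\psi(t)|\le\exp(-c'n^{-\eta}b^2J)+e^{-bn}+O(n^{-8}).$$
Since $n^{-\eta}b^2J\ge c'n^\eta/\log n$, the lemma follows. ∎

## 6. Comparison of tails and proof of Theorem 3

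Let $\delta\le cb$ with $c$ small, so that $h\le2cb$ for large $n$. Write $K_j,\psi_j$ for $K,\psi$ at $G_j$. By (12) and the intermediate value theorem, there is $s\in[h/2,2h]$ with
$$K_0'(s)=v\sqrt n,\qquad s=h+O(h^2).\tag{14}$$
We use this tilt for both laws.

**Lemma 4.** We have $p_j\gtrsim e^{K_j(s)}/(s\sqrt n)$. For every real $w$,
$$\Big|\log\frac{p_1}{p_0}-w\Big|\lesssim\sup_{|t|\le t_0}e^{-nt^2/8}\,|\Delta K(s+it)-w|+n^{-3/2}.$$

*Proof.* Put $f(y)=e^{-sy}\mathbf 1_{y>0}$. Then $p_j=e^{K_j(s)}I_j$, where $I_j$ is the expectation of $f(S)$ under the tilted law. By (12), $|\psi_j(t)|\le e^{-nt^2/4}$ for $|t|\le t_0$. We claim that
$$I_j=\frac1{2\pi}\int_{-t_0}^{t_0}\frac{\psi_j(t)}{s+it}\,dt+O(n^{-2}).\tag{15}$$

By Esseen's concentration inequality and Lemma 3, the tilted probability that $S$ lies in a given interval of length $n^{-2}$ is at most
$$Cn^{-2}\int_{-n^2}^{n^2}|\psi_j(t)|\,dt=O(n^{-2}).$$
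Let $U$ be independent of $S$, with $E|U|<\infty$ and characteristic function $\chi_U$ supported in $[-1,1]$. We have $|f(y+u)-f(y)|\le s|u|+\mathbf 1_{|y|\le|u|}$. So replacing $S$ by $S+U/n^2$ changes $I_j$ by $O(n^{-2})$.

By Fourier inversion, the new expectation is $(2\pi)^{-1}\int\psi_j(t)\chi_U(t/n^2)(s+it)^{-1}dt$. Lemma 3 and the bound $|1-\chi_U(u)|\le C|u|$ now give (15).

By (12), for $|t|\le t_0$,
$$\big|\psi_j(t)-e^{itK_j'(s)-t^2K_j''(s)/2}\big|\le Cn|t|^3e^{-nt^2/4}.$$
Thus $I_j=Ef(Y)+O(1/(sn))$, where $Y$ is normal with mean $O_A(\sqrt n)$ and variance of order $n$. Its density is $\gtrsim n^{-1/2}$ on $[0,1/s]\subset[0,2\sqrt n]$. Hence $I_j\gtrsim1/(s\sqrt n)$.

Finally, $|e^u-e^{u'}|\le|u-u'|\max(|e^u|,|e^{u'}|)$ gives
$$|\psi_1(t)-\psi_0(t)|\le|\Delta K(s+it)-\Delta K(s)|\,e^{-nt^2/4}.$$
With (15) and the lower bound on $I_j$, this yields
$$\Big|\log\frac{I_1}{I_0}\Big|\lesssim\sqrt n\int_{-t_0}^{t_0}|\Delta K(s+it)-\Delta K(s)|\,e^{-nt^2/4}dt+n^{-3/2}.$$
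Since $\log(p_1/p_0)=\Delta K(s)+\log(I_1/I_0)$, the lemma follows. ∎

For $z=s+it$ with $|t|\le t_0$ we take $H=2h+|t|$. Then
$$h\le H\le h(2+\sqrt n|t|).\tag{16}$$

**Proof of Theorem 3.** Apply Lemma 4 with $w=0$. By (11) and (16), $|\log(p_1/p_0)|\lesssim\sqrt n\,h^3=(1+x)^3/n$. ∎

## 7. The leading term

Call a moment sequence *standardized* if $m_1=0$ and $m_2=1$. Put
$$\zeta_i=\frac{z^2}2\sum_{l\ne i}Q_{il}^2-z\delta D_{ii}.$$
By (3),
$$|\zeta_i|\le CH^2,\qquad\sum_i|\zeta_i|\le C\big(nH|z-\delta|+H^2\big).\tag{17}$$
Write $[y^k]$ for the coefficient of $y^k$ in a power series.

**Lemma 5.** For standardized sequences and $k\ge3$,
$$P_k=\frac{\kappa_k^2z^k}{k!}\sum_{i<j}Q_{ij}^k+\kappa_k\sum_i[y^k]\exp\Big(\zeta_iy^2+\sum_{j=3}^{k-1}\frac{\kappa_j(zy)^j}{j!}\sum_{l\ne i}Q_{il}^j\Big)+\Pi_k,$$
where $\Pi_k$ depends on the sequence only through $\kappa_3,\dots,\kappa_{k-1}$.

*Proof.* Expand (7) multilinearly and use the Leonov–Shiryaev formula [13]. It writes a joint cumulant of products as a sum over those partitions of all the factors that connect the products. Each partition contributes the product of the joint cumulants of its blocks. By independence, only blocks with a single index contribute.

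A block of size $k=j+2l$ with index $i$ can occur in only one way: all $j$ monomials from $Q^\circ$ contain $\varepsilon_i$, and all $l$ monomials from $D$ equal $D_{ii}\varepsilon_i^2$. Such a block already connects all the products, so the other $j$ factors may be partitioned freely. Their sum is the moment $E(\sum_{i'\ne i}Q_{ii'}\varepsilon_{i'})^j$.

Summing over $j+2l=k$ and over $i$ gives the middle term of the lemma, but with its inner sum extended to $j=k$. The extra term equals $\kappa_k^2z^k\sum_i\sum_{l\ne i}Q_{il}^k/k!$. It comes from the partitions with two blocks of size $k$, which have been counted twice. Halving it gives the first term. The remaining partitions form $\Pi_k$. ∎

Let $\Phi$ be the standard normal law. For a sequence $\mu$, let $dP_k(G)[\mu]$ be the derivative of $P_k$ at the moment sequence of $G$ in the direction $\mu$. The next lemma shows that, at the normal law, the first variation nearly vanishes at the saddlepoint.

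**Lemma 6.** Suppose $\mu_0=\mu_1=\mu_2=0$ and $|\mu_d|\lesssim n^{-1/2}C^d\sqrt{d!}$. Then $|dP_k(\Phi)[\mu]|\lesssim\sqrt n(CH)^k$, and $\Lambda=\sum_kdP_k(\Phi)[\mu]$ satisfies
$$|\Lambda|\lesssim n^{-1/2}H^2\Big(1+\frac{|\partial_zK_\Phi^\circ|^2}{n}\Big).$$

*Proof.* The first bound follows from (8).

Let $\mathbf S$ be the symmetric matrix of $S^\circ$. Its operator norm is bounded. Put $\xi_i=((I-2z\mathbf S)^{-1})_{ii}-1$, so that $\xi_i=O(H)$. Since $K_\Phi^\circ=-\frac12\log\det(I-2z\mathbf S)$, we have
$$\sum_i\xi_i=2z\,\partial_zK_\Phi^\circ .$$

By (3), $\mathbf S$ is within Hilbert–Schmidt distance $O(1)$ of a Toeplitz matrix with geometrically decaying entries. It is therefore within distance $O(1)$ of a circulant matrix $\mathbf C$ of bounded norm. By the resolvent identity, $(I-2z\mathbf S)^{-1}$ is within Hilbert–Schmidt distance $O(H)$ of $(I-2z\mathbf C)^{-1}$, which has constant diagonal. So the squared deviations of the $\xi_i$ from their mean sum to $O(H^2)$, and
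$$\sum_i|\xi_i|^2\le CH^2\big(1+|\partial_zK_\Phi^\circ|^2/n\big).\tag{18}$$

For small real $z,\delta$, the normal law tilted by $e^{zS^\circ}$ has $i$th marginal $\mathcal N(0,1+\xi_i)$. The Hermite expansion of its density relative to $\Phi$ gives
$$\frac{E_\Phi[e^{zS^\circ}\mid\varepsilon_i=y]}{E_\Phi e^{zS^\circ}}=\sum_{l\ge0}\frac{\xi_i^l}{2^ll!}\mathrm{He}_{2l}(y).$$

Regard $\mu$ as the linear functional $y^d\mapsto\mu_d$. For a polynomial $f$, the derivative of $E_mf$ at $\Phi$ in the direction $\mu$ is $\sum_i\mu(E_\Phi[f\mid\varepsilon_i=\cdot\,])$. Comparing Taylor coefficients in $(z,\delta)$ therefore gives
$$\Lambda=\sum_{l\ge2}\frac{\mu(\mathrm{He}_{2l})}{2^ll!}\sum_i\xi_i^l .$$
The terms $l=0,1$ vanish because $\mu_0=\mu_2=0$.

The coefficient of $y^{2j}$ in $\mathrm{He}_{2l}$ has modulus at most $(2l)!/((2j)!\,(l-j)!)$. It follows that $|\mu(\mathrm{He}_{2l})|/l!\lesssim n^{-1/2}C^l$. So the series converges for complex $z$ with $H\le c_2$, and $|\Lambda|\lesssim n^{-1/2}\sum|\xi_i|^2$. Now apply (18). ∎

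**Proof of Theorem 1.** We are in Case I, with $z=s+it$ and $H=2h+|t|$.

*Step 1: replace $G_0$ by $F$.* Here $P(|\varepsilon|>M)$ decays faster than any power of $n$. By Cauchy–Schwarz, $|\tilde m_d(G_0)-\tilde m_d(F)|\le n^{-10}C^d$ for $d\le r$, and for all $d$ if $F$ is normal. Both $F$ and $G_1$ are standardized, so $P_1$ and $P_2$ agree at these laws. Thus (8) and (10) give
$$\Delta K=\sum_{3\le k\le r}\big(P_k(G_1)-P_k(F)\big)+O_A\big(n^{-1/2}H^2+\sqrt nH^{r+1}\big).$$

Put $L_k=(\hat\kappa_k^2-\kappa_k^2)z^k\sum_{i<j}Q_{ij}^k/k!$. By Lemma 5, the term $k=3$ equals $L_3$ exactly. If $r=3$, go to Step 4.

*Step 2: linearize.* Let $r\ge4$. Put $\mu_d=m_d(G_1)-m_d(F)$ for $d\le r$, and $\mu_d=0$ otherwise. By (6), $\mu$ satisfies the hypothesis of Lemma 6; recall that $b=1$ in the normal case. By (8) and Taylor's formula,
$$P_k(G_1)-P_k(F)=dP_k(F)[\mu]+O_A((CH)^k)\qquad(4\le k\le r).$$
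These remainders sum to $O_A(H^4)$.

For $k<r$ the first $k$ moments of $F$ are normal, so $dP_k(F)=dP_k(\Phi)$. For $k=r<\infty$, consider the three terms of Lemma 5.

* The term $\Pi_r$ has the same derivative at $F$ and at $\Phi$.
* At both laws $\kappa_3=\dots=\kappa_{r-1}=0$. So in each first partial derivative of the middle term, the $i$th summand contains a factor $\zeta_i$. These derivatives are $O(H^{r-2}\sum|\zeta_i|)$.
* The first term has derivative $0$ at $\Phi$, and derivative $L_r+O_A(H^r)$ at $F$.

With (17), we obtain
$$dP_r(F)[\mu]=dP_r(\Phi)[\mu]+L_r+O_A\big(\sqrt nH^{r-1}|z-\delta|+H^4\big).$$

*Step 3: the normal part.* We have $dP_k(\Phi)[\mu]=0$ for $k\le3$, using Lemma 5 when $k=3$. Hence
$$\sum_{4\le k\le r}dP_k(\Phi)[\mu]=\Lambda+O_A(\sqrt nH^{r+1}).$$

By (9) and the matching of moments, $K_0-K_\Phi^\circ=O(H+nH^r)$ on the disc of radius $2H$. So its derivative at $z$ is $O(1+nH^{r-1})$. By (12) and (14), $K_0'(z)=O(\sqrt n+n|t|)$. Lemma 6 now gives
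$$|\Lambda|\lesssim n^{-1/2}H^2(1+nt^2)+\sqrt nH^{2r}.$$

*Step 4: collect the errors.* Let $w$ be the main term of (2). We have $|\hat\kappa_r^2-\kappa_r^2|\lesssim n^{-1/2}$, and $\hat\kappa_3^2\lesssim n^{-1}$ if $r\ge4$. In $L_3$ and $L_r$, replace $\sum Q_{ij}^k$ by $n/(1-\rho^k)$ and $z^k$ by $\delta^k$. This gives
$$|\Delta K(z)-w|\lesssim n^{-1/2}H^2(1+nt^2)+(H^3+\sqrt nH^r)\Big(H+\frac{|z-\delta|}H\Big).$$

By (14), $|z-\delta|\le C(h^2+n^{-1/2})+|t|$. Recall that $\sqrt n\,h=1+x$. By (16), the right side is then at most $e_n(h+(1+x)^{-1})$ times a fixed polynomial in $\sqrt n|t|$. Also $n^{-3/2}\le e_n/(1+x)$. Lemma 4 therefore proves (2) with $p_0$ in place of $p$.

*Step 5: remove the truncation.* We have $|p-p_0|\le P(\mathcal T^c)\le Cne^{-anb^2}$. Lemma 4 and (11) give $p_0\gtrsim n^{-1/2}e^{-Cnh^2}$. Since $h\le2cb$ and $nb^2\ge n^{2\eta}$, a small enough $c$ gives $p/p_0=1+O_A(n^{-2})$. ∎

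## 8. Sharpness

**Proof of the Corollary.** Under the stated conditions, the remainder in (2) is negligible after normalization. So is the term $k=3$ when $3<r<\infty$.

As a formal series in $t$, the influence function of $\log Ee^{t\varepsilon}$ is $e^{ty}/Ee^{t\varepsilon}-1$. Its coefficient of $t^r/r!$ is $\mathrm{He}_r(y)-\kappa_r$. Standardizing the residuals adds $-\frac r2\kappa_r(y^2-1)$. The delta method gives $\sqrt n(\hat\kappa_r-\kappa_r)\Rightarrow\mathcal N(0,\varsigma^2)$. For normal $F$ it gives $\sqrt n\,\hat\kappa_3\Rightarrow\mathcal N(0,6)$. Substitute these limits in (2). ∎

**Proof of Theorem 2.** Put $\gamma=8\alpha/(1+2\alpha)$, so that $\gamma/(8-2\gamma)=\alpha$. Under (b), $r>1/(1-2\alpha)$. Hence $e_n\to0$ uniformly in the zone, and Theorem 1 gives (a).

For the converse we use two bounds. First, take any $M$ allowed in Theorem 3. Lemma 1 and (11) with $z=\delta$ show that, with probability tending to 1,
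$$p^*\le e^{K_1(\delta)}\le e^{-n\delta^2/4}\qquad(n^{-1/2}\le\delta\le cM^{-2}).\tag{19}$$

Second, let $\delta\to0$ with $x\to\infty$, and put $y_n=(4vn\delta)^{1/2}$. Condition on values of $\varepsilon_2,\varepsilon_3$ that both lie in $[y_n,2y_n]$, or both in $[-2y_n,-y_n]$. We have $S_{23}\to1$ and $S_{22},S_{33}\to0$. So for large $n$ the conditional mean of $S$ is at least
$$(1-o(1))y_n^2-vn\delta-C\ge y_n^2/2.$$
The conditional variance is $O(n+y_n^2)=o(y_n^4)$. By Chebyshev's inequality, for either sign,
$$p\ge\tfrac12P(\pm\varepsilon\in[y_n,2y_n])^2.\tag{20}$$

Now assume (a). Take $\delta=c'n^{\alpha'-1/2}$ with $0<\alpha'\le\alpha$ and $c'$ small, and put $\gamma'=8\alpha'/(1+2\alpha')$. Suppose that $\delta M^2\to0$ for some allowed $M$. Then (a), (19) and (20) give, for large $n$,
$$P(y_n\le|\varepsilon|\le2y_n)\le4e^{-n\delta^2/8}.$$
Here $n\delta^2$ is a constant multiple of $y_n^{\gamma'}$, and the intervals $[y_n,2y_n]$ cover a half-line. Summing over $n$ shows that $Ee^{a|\varepsilon|^{\gamma'}}<\infty$ for some $a>0$.

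Apply this first with $M=n^{1/6}$ and $\alpha'=\min(\alpha,1/7)$. The conclusion shows that $M=(\log n)^{2/\gamma'}$ is allowed. Apply it again with this $M$ and $\alpha'=\alpha$. This proves the tail condition in (b).

Finally suppose $r\le1/(1-2\alpha)$. For small $c'$, the point $\delta=c'n^{-1/(2r)}$ lies in the zones of both (a) and Theorem 1. Since $F$ has infinite support, $\varsigma^2>0$. By the Corollary, $\log(p^*/p)$ has a nondegenerate normal limit at this point, which contradicts (a). ∎

**Why Theorem 3 does not condition on $\mathcal E$.** Let $\rho=0$ and $\delta=n^{-2/5}$, and let $F$ be the standardized Student law with 20 degrees of freedom. As in [3], take $n$ odd and choose the constants in $\mathcal E$ so that $P(\mathcal E)\to1$.

Condition on $\varepsilon_2\in[n^{1/2},2n^{1/2}]$ and $\varepsilon_3\in[n^{1/9},2n^{1/9}]$, an event of probability at least $n^{-C}$. Given these two values, $S$ has mean at least $n^{11/18}-O(n^{3/5})$ and variance $O(n)$. The event $\mathcal E$ still has probability tending to 1, because it does not involve $\varepsilon_2$ and $\varepsilon_3^8=o(n)$. So $P(R>\delta\mid\mathcal E)\ge n^{-C}$.

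On the other hand, (19) with $M=n^{1/6}$ gives $p^*\le\exp(-n^{1/5}/4)$, and $P^*(\mathcal E)\to1$ in probability. The relative error conditional on $\mathcal E$ therefore tends to 1, although $x=n^{1/10}$.
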